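\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\AL}{\mathcal{A}}
\newcommand{\BL}{\mathcal{B}}
\newcommand{\CL}{\mathcal{C}}
\newcommand{\FJ}{\mathfrak{J}}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\intM}{intM}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of long-time existence for\\ Banach gradient flows of knot energies}
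\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matt, Steenebr\"ugge, and von der Mosel proved that O'Hara's energies, the
generalised integral Menger curvatures, and the generalised tangent-point
energies have global Banach gradient flows once the logarithmic strain is
penalised. We give a short proof of their theorem, for all of its parameters,
that relies on textbook functional analysis only. The flow is obtained from
Schauder's fixed point theorem and the energy identity. One scaling argument
excludes self-intersections for all three families, and one estimate for mean
values shows that all three are continuously differentiable.
\end{abstract}

\section{Introduction}\label{sec:1}

A knot energy penalises a closed curve for coming close to itself, so its
gradient flow should improve the shape of a knot without changing its type. We
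study such flows for three families of energies, defined on regular injective
curves $\g\colon\T\to\R^n$, where $\T:=\R/\Z$.

The first family consists of O'Hara's repulsive potentials \cite{OH92},
\begin{equation}\label{eq:ohara}
E^{\alpha,p}(\g):=\iint_{\T^2}\Big(\frac1{|\g(x)-\g(y)|^\alpha}
-\frac1{d_\g(x,y)^\alpha}\Big)^p|\g'(x)||\g'(y)|\dd x\dd y,
\end{equation}
where $d_\g(x,y)$ is the length of the shorter arc between $\g(x)$ and
$\g(y)$. The other two go back to Gonzalez and Maddocks \cite{GM99}, and their
two-parameter form is due to Blatt and Reiter \cite{BR15a,BR15b}. They are the
generalised integral Menger curvatures
\begin{equation}\label{eq:menger}
\intM^{(p,q)}(\g):=\iiint_{\T^3}
\frac{|(\g(y)-\g(x))\wedge(\g(z)-\g(x))|^q\,|\g'(x)||\g'(y)||\g'(z)|}
{\big(|\g(y)-\g(x)||\g(z)-\g(y)||\g(z)-\g(x)|\big)^p}\dd x\dd y\dd z
\end{equation}
and the generalised tangent-point energies
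\begin{equation}\label{eq:tp}
\TP^{(p,q)}(\g):=\iint_{\T^2}
\frac{\dist\big(\g(y),\g(x)+\R\g'(x)\big)^q}{|\g(y)-\g(x)|^p}
|\g'(x)||\g'(y)|\dd x\dd y .
\end{equation}

Blatt \cite{Bl18} proved long-time existence for the $L^2$-flow of
$E^{\alpha,1}$ with $\alpha\in(2,3)$. Sobolev gradients turn the flow into an
ordinary differential equation in a function space. Reiter and Schumacher
\cite{RS21} used them for the M\"obius energy $E^{2,1}$, and Knappmann et al.\
\cite{KSSM23} obtained a global, speed-preserving flow for $\intM^{(p,2)}$. For
$\TP^{(p,2)}$ on arc length parametrised curves, Freches et al.\ \cite{FSSM25}
proved long-time existence and subconvergence, which D\"ohrer and Freches
\cite{DF25} improved to convergence. These results rest on a Hilbert structure
and on Lipschitz continuous gradients.

Matt, Steenebr\"ugge, and von der Mosel \cite{MSM23} treated the general Banach
case, and to our knowledge theirs is the only proof that covers it. They
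construct curves of maximal slope by the minimising movement theory of
\cite{AGS08}. They quote bi-Lipschitz bounds for each family and the
differentiability of $\intM^{(p,q)}$ and $\TP^{(p,q)}$, and they prove the
differentiability of $E^{\alpha,p}$ through a long analysis of its first and
second variation. Our aim is a proof of their main theorem that needs none of
these ingredients.

To state the theorem, associate with each energy $\EL$ the following exponents.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
\EL & \text{parameters} & \rho & s\rho\\ \hline
E^{\alpha,p} & p\ge1,\quad 2<\alpha p<2p+1 & 2p & \alpha p-1\\
\intM^{(p,q)} & q>1,\quad \frac23q+1<p<q+\frac23 & q & 3p-2q-2\\
\TP^{(p,q)} & q>1,\quad q+2<p<2q+1 & q & p-q-1
\end{array}
\end{equation}
In each row $\rho>1$ and $1/\rho<s<1$. Set
\[
\AL:=W^{s,\rho}(\T),\qquad \BL:=W^{1+s,\rho}(\T,\R^n),\qquad
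\CL_\eps:=W^{1+s+\eps,\rho}(\T,\R^n),
\]
and let the index $\ir$ select the injective regular curves in a space. For
$\kappa>1$ the \emph{total energy} adds to $\EL$ a penalty on the logarithmic
strain:
\begin{equation}\label{eq:phi}
\phi(\g):=\EL(\g)+\big\|\log|\g'|\big\|_\AL^\kappa,\qquad\g\in\BL_\ir .
\end{equation}
For a Banach space $\CL$ and $\theta,\beta\in(1,\infty)$ with
$\frac1\theta+\frac1\beta=1$, the \emph{duality mapping} is
\[
\FJ_{\CL,\theta}(x):=\big\{\xi\in\CL^*:\
\langle\xi,x\rangle=\|\xi\|_{\CL^*}\|x\|_\CL,\
\|x\|_\CL^\theta=\|\xi\|_{\CL^*}^\beta\big\}.
\]

\begin{theorem}[Long-time existence {\cite[Theorem 1.1]{MSM23}}]\label{thm:main}
Let $\EL$ be any of the energies in \eqref{eq:table}, let
$\kappa,\theta\in(1,\infty)$ and $\eps>0$, and let $\g_0\in\CL_\eps$ be regular
and injective. Then there is $u\in C^1([0,\infty),\CL_\eps)$ with $u(0)=\g_0$
such that, for every $t\ge0$, the curve $u(t)$ is regular and injective and
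\begin{equation}\label{eq:flow}
\dot u(t)=-\FJ_{\CL_\eps,\theta}^{-1}\big(D\phi[u(t)]\big).
\end{equation}
\end{theorem}

\begin{remark}
1.\ We solve \eqref{eq:flow} directly as an ordinary differential equation with
compact right-hand side. This route is mentioned in \cite[Remark 1.3(5)]{MSM23},
with a reference to \cite{Ma76}, as a likely source of short-time solutions. It
was set aside there because the continuation seemed to require further
estimates. In fact, the standard continuation argument for Hilbert gradient flows
suffices: the energy identity forces $u(t)$ to converge in $\CL_\eps$ at any
finite time.

2.\ It is then enough to know that this one limit curve is injective. We show
this by rescaling at a closest pair of points. The argument is a qualitative
version of the scaling behind the bi-Lipschitz bounds in
\cite{OH92,BR15a,BR15b}.

3.\ To prove differentiability, we write each energy as a power of the Lebesgue
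norm of a map built from smooth coefficients and bounded multilinear
expressions. The closest precedent is the factorisation by which D\"ohrer and
Freches \cite{DF25} prove that $\TP^{(p,2)}$ is analytic; see also
\cite{DRS25}. Viewing O'Hara's density as a map into a Lebesgue space is an idea
from \cite{RS21,MSM23}, and the reduction of the triple integral to ordered
triples follows \cite{BR15b}. Our identity \eqref{eq:var} is a variant of the
formula for the difference of squared arc and chord length used in
\cite{Bl12,MSM23}. Its advantage is that it is quadratic in $(\g',|\g'|)$ for
every parametrisation. We therefore need no reparametrisation by arc length and
no variational formula for the energies.

4.\ The supplementary results of \cite{MSM23} on $\kappa=1$ and on the limit
$\eps\to0$ are not considered here.
\end{remark}

Section \ref{sec:2} lists the standard facts that we use. In Section
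\ref{sec:3} we construct the flow for an abstract knot energy under two
assumptions. Section \ref{sec:4} verifies the one concerning self-repulsion and
deduces Theorem \ref{thm:main}. The other one, continuous differentiability, is
established in Section \ref{sec:5}.

\section{Preliminaries}\label{sec:2}

Throughout, $\rho\in(1,\infty)$ and $s\in(1/\rho,1)$. Differentiability is meant
in the sense of Fr\'echet.

\subsection{Function spaces and the duality mapping}

As in \cite{MSM23}, for an integer $k\ge0$ and $t\in(0,1)$ we use the norm
\[
\|f\|_{W^{k+t,\rho}}^\rho:=\sum_{j=0}^k\|f^{(j)}\|_{L^\rho}^\rho+[f^{(k)}]_t^\rho,
\qquad
[f]_t^\rho:=\int_{-1/2}^{1/2}\int_\T\frac{|f(x+w)-f(x)|^\rho}{|w|^{1+t\rho}}\dd x\dd w .
\]
For integer order the seminorm is omitted. Besides basic calculus and measure
theory, we take the following facts for granted.
\begin{itemize}
\item[(F1)] The embedding $W^{s,\rho}(\T)\subset C^0(\T)$ is continuous, and the
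embedding $\CL_\eps\subset\BL$ is compact for every $\eps>0$; see \cite{Tr06}.
\item[(F2)] For $r\in(1,\infty)$, every $L^r$-space of functions with values in
a Euclidean space is uniformly convex \cite{Da41}, and its norm is $C^1$ away
from the origin \cite{LS74}. Consequently every power greater than $1$ of the
norm is $C^1$ everywhere. Uniformly convex Banach spaces are reflexive.
\item[(F3)] (Schauder) A continuous map of a closed ball in a Banach space into
itself has a fixed point if its image is relatively compact
\cite[Theorem 2.A]{Ze86}.
\end{itemize}
The map $f\mapsto\big(f,\dots,f^{(k)},f^{(k)}(x+w)-f^{(k)}(x)\big)$, with the
last entry omitted for integer order, embeds each of our Sobolev spaces
isometrically into an $L^\rho$-space over a disjoint union of measure spaces.
Hence (F2) also holds for $\AL$ and $\CL_\eps$.

The next two lemmas are well known, and we include their brief proofs.

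\begin{lemma}\label{lem:dual}
Let $\CL$ be a uniformly convex Banach space. For each $\xi\in\CL^*$ there is
exactly one $x=:\FJ_{\CL,\theta}^{-1}(\xi)$ with $\xi\in\FJ_{\CL,\theta}(x)$. It
depends continuously on $\xi$, and $\langle\xi,x\rangle=\|x\|_\CL^\theta$.
\end{lemma}

\begin{proof}
The definition requires $\|x\|=\|\xi\|^{\beta-1}$ and
$\langle\xi,x\rangle=\|\xi\|^\beta=\|x\|^\theta$, which settles all claims at
$\xi=0$. For $\xi\ne0$ it says that $x=\|\xi\|^{\beta-1}e$, where $e$ is a unit
vector with $\langle\xi,e\rangle=\|\xi\|$. Such an $e$ exists by reflexivity. If
$\xi_k\to\xi$ and $e_k$ is such a vector for $\xi_k$, then
$\langle\xi,e_k+e\rangle\to2\|\xi\|$. Thus $\|e_k+e\|\to2$, and uniform convexity
gives $e_k\to e$. This proves both uniqueness and continuity.
\end{proof}

\subsection{Superposition operators and mean values}

\begin{lemma}\label{lem:sup}
Let $X=\AL$, or let $X=C^0(K)$ for a compact metric space $K$. If $U\subset\R^N$
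is open and $G\in C^\infty(U)$, then $f\mapsto G(f)\in X$ is $C^1$ on the open
set of all $f\in X^N$ with values in $U$.
\end{lemma}

\begin{proof}
The definition of the norms and (F1) give $\|fg\|\le C\|f\|\|g\|$, and
$\|H(f)\|\le C_H(1+\|f\|)$ for every bounded Lipschitz function $H$. Since the
claim is local and $f$ has compact range, we may assume $G\in C_c^\infty(\R^N)$.
By Taylor's formula,
\[
G(f+g)-G(f)-\sum_i\partial_iG(f)g_i=\sum_{i,j}H_{ij}(f,g)\,g_ig_j,
\]
where $H_{ij}(a,b):=\int_0^1(1-t)\partial_i\partial_jG(a+tb)\dd t$ is bounded and
Lipschitz. The right-hand side has norm $O(\|g\|^2)$ as $g\to0$, so the map is
differentiable. The same argument applies to $f\mapsto\partial_iG(f)$, so the
derivative is continuous.
\end{proof}

For a continuous function $f$ on $\T$ and $a,b\in[0,1]$, let
\[
A_{a,b}f(x,h):=\int_0^1f\big(x+((1-t)a+tb)h\big)\dd t,\qquad
(x,h)\in K_0:=\T\times[-\tfrac23,\tfrac23],
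\]
be the mean value of $f$ between $x+ah$ and $x+bh$. In particular
$A_{a,a}f(x,h)=f(x+ah)$. For a $C^1$-curve $\g$ we have
\begin{equation}\label{eq:chord}
\g(x+bh)-\g(x+ah)=(b-a)\,h\,A_{a,b}\g'(x,h).
\end{equation}
So $\g$ is regular and injective if and only if $A_{0,1}\g'$ has no zero in the
compact set $K_0$, and in that case no $A_{a,b}\g'$ has a zero there. It follows
that $\BL_\ir$ is open in $\BL$.

\section{Global flows for abstract knot energies}\label{sec:3}

\textbf{Assumptions on the energy $\EL\colon\BL_\ir\to[0,\infty)$.}
\begin{itemize}
\item[(E1)] $\EL$ is of class $C^1$ on $\BL_\ir$ \textbf{(differentiability)}.
\item[(E2)] If curves $\g_k\in\BL_\ir$ with $\sup_k\EL(\g_k)<\infty$ converge in
$C^1$ to a regular curve $\g$, then $\g$ is injective \textbf{(self-repulsion)}.
\end{itemize}

\begin{theorem}\label{thm:abstract}
Suppose that $\EL$ satisfies {\rm(E1)} and {\rm(E2)}, that $\CL$ is a uniformly
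convex Banach space compactly embedded in $\BL$, and that
$\kappa,\theta\in(1,\infty)$. Then for each $\g_0\in\CL_\ir$ there is
$u\in C^1([0,\infty),\CL)$ with values in $\CL_\ir$ such that $u(0)=\g_0$ and
$\dot u=-\FJ_{\CL,\theta}^{-1}(D\phi[u])$.
\end{theorem}

\begin{proof}
\textbf{Step 1: The vector field.}
By Lemma \ref{lem:sup}, the map $\g\mapsto\log|\g'|$ is $C^1$ from $\BL_\ir$ to
$\AL$. Together with (F2) and (E1) this shows $\phi\in C^1(\BL_\ir)$. The
derivative of $\phi|_{\CL_\ir}$ is the restriction of $D\phi$ to $\CL$, so our
equation reads $\dot u=V(u)$, where
\[
V\colon\BL_\ir\to\CL,\qquad V(\g):=-\FJ_{\CL,\theta}^{-1}\big(D\phi[\g]|_\CL\big).
\]
By Lemma \ref{lem:dual}, $V$ is continuous from the topology of $\BL$ to that of
$\CL$.

\textbf{Step 2: Short-time existence.}
Given $\eta\in\CL_\ir$, choose a closed $\BL$-ball $B\subset\BL_\ir$ centred at
$\eta$ on which $\|V\|_\CL$ is bounded. For small $\tau>0$ the operator
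\[
(\Pi u)(t):=\eta+\int_0^tV(u(t'))\dd t'
\]
maps the closed ball $C^0([0,\tau],B)$ of $C^0([0,\tau],\BL)$ into itself. It is
continuous by dominated convergence. The functions $\Pi u$ are uniformly
Lipschitz and take values in a fixed bounded subset of $\CL$, which is relatively
compact in $\BL$. By the Arzel\`a--Ascoli theorem and (F3), $\Pi$ has a fixed
point $u$. Since $V\circ u$ is continuous with values in $\CL$, we obtain
$u\in C^1([0,\tau],\CL)$ with $\dot u=V(u)$ and $u(0)=\eta$.

\textbf{Step 3: Continuation.}
By Step 2 and Zorn's lemma there is a solution $u\colon[0,T)\to\CL_\ir$ starting
at $\g_0$ that cannot be extended. Lemma \ref{lem:dual} gives
$\frac{\mathrm d}{\mathrm dt}\phi(u)=\langle D\phi[u],\dot u\rangle
=-\|\dot u\|_\CL^\theta$, and hence
\begin{equation}\label{eq:energy}
\phi(u(t))+\int_0^t\|\dot u(t')\|_\CL^\theta\dd t'=\phi(\g_0)
\qquad\text{for all }t\in[0,T).
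\end{equation}
Suppose that $T<\infty$. As $\phi\ge0$, H\"older's inequality yields
$\int_0^T\|\dot u\|_\CL\dd t\le T^{1/\beta}\phi(\g_0)^{1/\theta}$. So $u(t)$
converges in $\CL$, and therefore in $C^1$, to some $\g$ as $t\to T$. By
\eqref{eq:energy}, both terms in \eqref{eq:phi} remain bounded. In view of (F1),
the bound on the second term keeps the speed of the curves $u(t)$ away from zero,
so $\g$ is regular. The bound on the first term and (E2) show that $\g$ is
injective. Now $\dot u(t)\to V(\g)$ as $t\to T$, and Step 2 with $\eta=\g$
extends $u$ beyond $T$ as a $C^1$-solution. This contradiction proves $T=\infty$.
\end{proof}

\section{Gradient flows for the three energy families}\label{sec:4}

\begin{lemma}\label{lem:repulsion}
Each energy in \eqref{eq:table} satisfies {\rm(E2)}.
\end{lemma}

\begin{proof}
Let $\g_k\in\BL_\ir$ converge in $C^1$ to a regular curve $\g$ that is not
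injective. We show that $\EL(\g_k)\to\infty$ along a subsequence.

Since $\g$ is regular, there is $r\in(0,\frac12)$ such that $\g(x)\ne\g(y)$
whenever $0<|x-y|_\T\le r$. Let $(x_k,y_k)$ minimise $|\g_k(y)-\g_k(x)|$ subject
to $|x-y|_\T\ge r$, and let $\delta_k>0$ be the minimum. As $\g$ has a double
point, $\delta_k\to0$. After passing to a subsequence, we have
\[
x_k\to x_*,\qquad y_k\to y_*,\qquad
\delta_k^{-1}\big(\g_k(y_k)-\g_k(x_k)\big)\to e,\qquad |e|=1.
\]
Then $\g(x_*)=\g(y_*)$, so $|x_*-y_*|_\T>r$. For large $k$ the minimum is thus an
interior one, and the minimising chord is orthogonal to $\g_k'(x_k)$ and
$\g_k'(y_k)$. Hence $e$ is orthogonal to the non-zero vectors $v:=\g'(x_*)$ and
$w:=\g'(y_*)$.

All integrands are non-negative, so we get a lower bound for $\EL(\g_k)$ by
integrating only over
\[
x=x_k+\delta_ka,\qquad y=y_k+\delta_kb,\qquad z=x_k+\delta_kc,\qquad a,b,c\in(0,1).
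\]
For fixed $a,b,c$, the $C^1$-convergence gives $\g_k'(x),\g_k'(z)\to v$ and
$\g_k'(y)\to w$, as well as
\[
\frac{\g_k(y)-\g_k(x)}{\delta_k}\to\zeta:=e+bw-av,\qquad
\frac{\g_k(z)-\g_k(x)}{\delta_k}\to\omega:=(c-a)v,\qquad
\frac{\delta_k}{d_{\g_k}(x,y)}\to0 .
\]
By \eqref{eq:table}, the substitution produces the factor $\delta_k^{1-s\rho}$ in
all three cases. Fatou's lemma therefore bounds
$\liminf_k\delta_k^{s\rho-1}\EL(\g_k)$ from below by the integral, over the unit
square or cube, of
\[
\frac{|v||w|}{|\zeta|^{\alpha p}},\qquad
\frac{|\zeta\wedge\omega|^q\,|v|^2|w|}{(|\zeta||\zeta-\omega||\omega|)^p},
\qquad\text{or}\qquad
\frac{|\zeta\wedge v|^q\,|v|^{1-q}|w|}{|\zeta|^p}
\]
for $E^{\alpha,p}$, $\intM^{(p,q)}$, or $\TP^{(p,q)}$, respectively. Since
$\langle\zeta,e\rangle=1$ and $\langle v,e\rangle=0$, the vectors $\zeta$ and $v$
are linearly independent, and these functions are positive almost everywhere.
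As $s\rho>1$, we conclude that $\EL(\g_k)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1) and (F2), the space $\CL_\eps$ is uniformly convex and compactly embedded
in $\BL$. Assumption (E2) holds by Lemma \ref{lem:repulsion}, and (E1) is Theorem
\ref{thm:C1} below. So Theorem \ref{thm:abstract} applies with $\CL=\CL_\eps$.
\end{proof}

\section{The three energy families are continuously differentiable}\label{sec:5}

The singularities of all three integrands are controlled by the following
estimate. It involves the measure
$\mathrm d\mu:=|h|^{-1-s\rho}\dd x\dd h$ on $K_0$.

\begin{lemma}\label{lem:means}
For every scalar or vector-valued $f\in W^{s,\rho}$ and all $a,b,c,d\in[0,1]$,
\[
\|A_{a,b}f-A_{c,d}f\|_{L^\rho(\mu)}\le2\,[f]_s .
\]
\end{lemma}

\begin{proof}
By Minkowski's integral inequality it suffices to consider $a=b\neq c=d$.
Substituting $y=x+ah$ and $w=(c-a)h$, we find
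\[
\int_{K_0}|f(x+ch)-f(x+ah)|^\rho\dd\mu
\le|c-a|^{s\rho}\int_{-1}^1\int_\T\frac{|f(y+w)-f(y)|^\rho}{|w|^{1+s\rho}}\dd y\dd w
\le2\,[f]_s^\rho .
\]
In the last step we shifted each $w$ with $|w|>\frac12$ by $\pm1$ into
$[-\frac12,\frac12]$, which preserves the numerator and decreases the
denominator.
\end{proof}

\begin{theorem}\label{thm:C1}
Each energy in \eqref{eq:table} is finite and of class $C^1$ on $\BL_\ir$.
\end{theorem}

\begin{proof}
Write $\sigma:=|\g'|$ and $M:=A_{0,1}\g'$. By Lemma \ref{lem:sup}, the map
$\g\mapsto\sigma$ is $C^1$ from $\BL_\ir$ to $\AL$. In each case we shall
integrate over a compact set $K$, and we call a $C^1$-map from $\BL_\ir$ to
$C^0(K)$ or $C^0(K,\R^n)$ a \emph{coefficient}. Taking mean values is a bounded
linear operation, so the mean values of $\g'$ and $\sigma$ are coefficients. They
vanish nowhere, by the observation after \eqref{eq:chord}. By Lemma
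\ref{lem:sup}, smooth functions of coefficients are again coefficients; this
covers all products of real powers of $|A_{a,b}\g'|$ and $A_{a,b}\sigma$.
Finally, multiplication $C^0(K)\times L^r\to L^r$ is bounded and bilinear for any
Borel measure on $K$. Therefore \emph{the product of a coefficient and a
$C^1$-map into $L^r$ is a $C^1$-map into $L^r$}, and the same holds for wedge
products.

\textbf{Case 1: Tangent-point energies.}
Let $K:=\T\times[-\frac12,\frac12]$ and put $y=x+h$ in \eqref{eq:tp}. With
$P:=A_{0,0}\g'=\g'(x)$, the distance in the numerator is
$|h||P\wedge M|/\sigma(x)$ by \eqref{eq:chord}. Since $q-p=-1-s\rho$,
\[
\TP^{(p,q)}(\g)=\int_K\big|G\,P\wedge(M-P)\big|^q\dd\mu,\qquad
G:=\Big(\frac{\sigma(x)^{1-q}\,\sigma(x+h)}{|M|^p}\Big)^{1/q}.
\]
Here $GP$ is a coefficient, and $\g\mapsto M-P$ is a bounded linear map into
$L^q(\mu)$ by Lemma \ref{lem:means}. The claim follows from (F2).

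\textbf{Case 2: Integral Menger curvatures.}
Almost every triple of points divides $\T$ into three arcs, exactly one of which
is the longest. Such a triple can be ordered in exactly one way as
$(x,x+\lambda h,x+h)$ with $(x,h,\lambda)$ in
\[
K:=\big\{(x,h,\lambda)\in\T\times[0,1]^2:\ \max\{\lambda,1-\lambda\}\,h\le1-h\big\}.
\]
On $K$ we have $h\le\frac23$. This change of variables has Jacobian $h$, and the
integrand of \eqref{eq:menger} is symmetric. With $P:=A_{0,\lambda}\g'$ and
$Q:=A_{\lambda,1}\g'$, the sides of the inscribed triangle are $\lambda hP$,
$(1-\lambda)hQ$, and $hM$. Since $2q-3p+1=-1-s\rho$, we obtain
\[
\intM^{(p,q)}(\g)=6\int_K\big|G\,P\wedge(Q-P)\big|^q\dd\nu,\qquad
G:=\Big(\frac{\sigma(x)\sigma(x+\lambda h)\sigma(x+h)}{(|P||Q||M|)^p}\Big)^{1/q},
\]
where $\mathrm d\nu:=(\lambda(1-\lambda))^{q-p}\dd\mu\dd\lambda$. Again $GP$ is a
coefficient. The weight in $\lambda$ is integrable because $q-p>-\frac23$, so
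Lemma \ref{lem:means} shows that $\g\mapsto Q-P$ is a bounded linear map into
$L^q(\nu)$. We conclude as in Case 1.

\textbf{Case 3: O'Hara's energies.}
Let $K:=\T\times[-\frac12,\frac12]$, now with Lebesgue measure, and put $y=x+h$
in \eqref{eq:ohara}. Consider the coefficients
\[
m:=A_{0,1}\sigma,\qquad \ell:=|h|\,m,\qquad L:=\int_\T\sigma\dd x,\qquad
\Psi:=\frac\alpha2\int_0^1\big(t|M|^2+(1-t)m^2\big)^{-1-\alpha/2}\dd t .
\]
Then $0\le\ell<L$ and $d_\g(x,x+h)=\min\{\ell,L-\ell\}$. The fundamental theorem
of calculus gives $|M|^{-\alpha}-m^{-\alpha}=\Psi\,(m^2-|M|^2)$. Hence, for
$h\neq0$,
\begin{equation}\label{eq:split}
\frac1{|\g(x+h)-\g(x)|^\alpha}-\frac1{d_\g(x,x+h)^\alpha}
=\Psi\,\frac{m^2-|M|^2}{|h|^\alpha}-R(\ell,L),
\end{equation}
where $R$ is defined on the open set $U:=\{(\ell,L)\in\R^2: \ell<L,\ L>0\}$ by
\[
R(\ell,L):=\begin{cases}0,&\ell\le L/2,\\
(L-\ell)^{-\alpha}-\ell^{-\alpha},&\ell\ge L/2.\end{cases}
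\]
We show that both terms on the right of \eqref{eq:split} are $C^1$-maps from
$\BL_\ir$ to $L^p(K)$.

For the first term we use the variance
\[
\Var f:=\int_0^1|A_{t,t}f-A_{0,1}f|^2\dd t=A_{0,1}(|f|^2)-|A_{0,1}f|^2 .
\]
Because $|\g'|^2=\sigma^2$, it satisfies
\begin{equation}\label{eq:var}
m^2-|M|^2=\Var\g'-\Var\sigma .
\end{equation}
Recall that $\rho=2p$ and $\alpha p=1+s\rho$. The inequalities of Minkowski and
H\"older, together with Lemma \ref{lem:means}, give
\[
\Big\||h|^{-\alpha}\int_0^1\big\langle A_{t,t}f-A_{0,1}f,\,
A_{t,t}g-A_{0,1}g\big\rangle\dd t\Big\|_{L^p(K)}\le4\,[f]_s[g]_s .
\]
So $f\mapsto|h|^{-\alpha}\Var f$ is a bounded quadratic map from $W^{s,\rho}$ to
$L^p(K)$, and in particular it is $C^1$. Since $\g'$ and $\sigma$ are
$C^1$-functions of $\g$ with values in $W^{s,\rho}$, and $\Psi$ is a coefficient,
the first term is $C^1$ by \eqref{eq:var}.

For the second term write $f_\g:=(\ell,L)\in C^0(K,\R^2)$. The function $R$ is
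Lipschitz on compact subsets of $U$ and smooth off the line $\ell=L/2$. For every
$\g\in\BL_\ir$ and every $x$, at most two values of $h$ satisfy $\ell=L/2$. So
$f_\g$ avoids this line almost everywhere. If $\eta_k\to0$ in
$\BL\setminus\{0\}$, it follows that, for large $k$, the functions
\[
\frac{R(f_{\g+\eta_k})-R(f_\g)-DR(f_\g)\,(Df_\g\,\eta_k)}{\|\eta_k\|_\BL}
\qquad\text{and}\qquad DR(f_{\g+\eta_k})-DR(f_\g)
\]
are bounded in $L^\infty(K)$ and tend to zero almost everywhere. By dominated
convergence they tend to zero in $L^p(K)$. The first limit says that
$\g\mapsto R(f_\g)$ is differentiable, with derivative $DR(f_\g)Df_\g$. The
second shows that this derivative is continuous in the operator norm.

Multiplying \eqref{eq:split} by the coefficient $(\sigma(x)\sigma(x+h))^{1/p}$,
we obtain a $C^1$-map $F\colon\BL_\ir\to L^p(K)$ with $F(\g)\ge0$ and
$E^{\alpha,p}(\g)=\int_KF(\g)^p\dd x\dd h$. For $p>1$ the claim follows from
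(F2). For $p=1$ it holds because integration is a bounded linear functional on
$L^1(K)$.
\end{proof}

\end{document}
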